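# The order of the phase transition for spatially extended pinning

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a $d$-dimensional random surface in which the height $\eta_x$ at site $x$ carries an energy $(\beta\omega_x-h)\varphi(\eta_x)$. The charges $\omega_x$ are i.i.d., and the potential $\varphi(u)$ decays like $|u|^{-\theta}$. For $d=1$ the reference measure is a Bessel random walk, and this is the spatially extended pinning model of Caravenna and den Hollander. For $d\ge2$ the reference measure is the lattice Gaussian free field. We prove that, for every $\beta>0$, the *quenched* localization transition is of *first order* when $\theta<\frac23$ in $d=1$ and when $\theta<2$ in $d\ge2$. In dimensions one and two these thresholds are sharp: the transition is continuous for $\theta\ge\frac23$ and for $\theta>2$, respectively. Thus Imry–Ma rounding fails, at every strength of the disorder, in one- and two-dimensional models with nearest-neighbour interaction. Above the thresholds we obtain power-law bounds on the free energy.

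## 1. Introduction

### 1.1. Motivation

In low dimensions, quenched disorder is expected to remove first-order phase transitions. This was predicted by Imry and Ma [14] and proved by Aizenman and Wehr [2] for a large class of spin systems in $d\le2$. For polymer pinning, the smoothing inequality of Giacomin and Toninelli [12], extended in [6], says that the free energy vanishes at least quadratically at the critical point. For the two-dimensional free field with a short-range disordered potential, Lacoin [18] proved that the transition is of infinite order.

Caravenna and den Hollander [7] introduced *spatially extended pinning*, in which the random potential has a tail $|u|^{-\theta}$ in the distance $u$ to the interface. They pointed out that the smoothing inequality applies for $\theta>2$ and left the range $\theta\in(0,2]$ undecided. They also asked for the order of the quenched transition [7, Sections 1.8–1.9]. For interfaces, the effect of a long-range potential is raised by Velenik [21, Open Problem 12].

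We determine exactly when the transition in the model of [7] is of first order. We then locate the corresponding threshold for two-dimensional surfaces. The proofs have no small parameter and need no formula for the critical point.

Sections 1.2–1.3 define the model and its free energy. Section 1.4 states the theorems, Section 1.5 discusses them, and Section 1.6 lists open problems and gives the plan of the proofs.

### 1.2. The model

Let $\Lambda_L=\{1,\dots,L-1\}^d$, with $L$ even if $d=1$. The model is built from the following objects.

**(1) Reference measure.** For $d=1$, let $S$ be the *Bessel random walk* of [7]. This is the Markov chain on $\mathbb Z$ with $S_0=0$ and
$$\mathrm P(S_{n+1}=u\pm1\mid S_n=u)=\tfrac12[1\pm q(u)],$$
where $q$ is odd, $|q|<1$, and $q(u)=-(\alpha-\frac12)u^{-1}+O(|u|^{-1-\epsilon})$ for some $\alpha\in(0,1)$ and $\epsilon>0$. Simple random walk is the case $q\equiv0$. Let $\mathrm P_L$ be the law of $\eta=(|S_x|)_{x\in\Lambda_L}$ restricted to the event $\{S_L=0\}$, without normalization.

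For $d\ge2$, let $\mathrm P_L$ be the *Gaussian free field*. This is the probability measure on $\mathbb R^{\Lambda_L}$ with density proportional to $\exp[-\frac12\sum_{x\sim y}(\eta_x-\eta_y)^2]$, where the sum runs over edges and $\eta=0$ outside $\Lambda_L$.

**(2) Charges.** The variables $(\omega_x)_{x\in\mathbb Z^d}$ are i.i.d. under $\mathbb P$, with mean $0$, variance $1$, and $M(\sigma)=\mathbb E[e^{\sigma\omega_0}]<\infty$ for all $\sigma\in\mathbb R$.

**(3) Potential.** The function $\varphi$ is even and measurable, and for some $\theta,c_\varphi>0$,
$$c_\varphi\,\bar\varphi\le\varphi\le\bar\varphi,\qquad \bar\varphi(u):=(1+|u|)^{-\theta}. \tag{1.1}$$
A constant in the upper bound can be absorbed into $(\beta,h)$.

For $\beta>0$ and $h\in\mathbb R$, the quenched partition function is
$$Z_L=\int \exp\Big[\sum_{x\in\Lambda_L}(\beta\omega_x-h)\varphi(\eta_x)\Big]\,\mathrm P_L(d\eta).$$
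We write $Z_L(A)$ when the integral is restricted to a set $A$, and $Z_L(G;A)$ when a function $G$ is inserted as well.

Throughout, $\beta>0$ is fixed and arbitrary. Constants $c,C\in(0,\infty)$ may depend on $\beta$ and on (1)–(3). They are uniform in $h$ over the bounded range under consideration.

### 1.3. The quenched free energy

**Proposition 1.1.** *The limit $F(h)=\lim_{L\to\infty}L^{-d}\,\mathbb E\log Z_L$ exists, and*
$$\mathbb E\log Z_L\le L^dF(h)+CL^{d-1}. \tag{1.2}$$
*There is an $h_c=h_c^{\rm que}(\beta)\in(0,\infty)$ such that $F(h)>0$ for $h<h_c$ and $F(h)=0$ for $h\ge h_c$.*

For $d=1$ this is contained in [7, Sections 1.3 and 1.6]. Indeed, $Z_L$ differs from the constrained partition function of [7] only by the weight of the last monomer, and (1.2) is superadditivity. For $d\ge2$ the proof is in Appendix A.

The function $F$ is convex, non-increasing and $1$-Lipschitz. The order parameter is the *contact density*
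$$\rho(h):=\lim_{u\downarrow0}\frac{F(h-u)-F(h)}{u}\in[0,1],\qquad \rho_c:=\rho(h_c)=\lim_{h\uparrow h_c}\rho(h).$$
The transition is of *first order* if $\rho_c>0$ and is *continuous* if $\rho_c=0$.

### 1.4. Order of the phase transition

**Theorem 1.2.** *For every $\beta>0$:*

- *(a) If $d=1$, then $\rho_c>0$ if and only if $\theta<\frac23$.*
- *(b) If $d=2$, then $\rho_c>0$ for $\theta<2$, and $\rho_c=0$ for $\theta>2$.*
- *(c) If $d\ge3$, then $\rho_c>0$ for $\theta<2$.*

The second theorem shows that the transition remains of finite order well beyond these thresholds.

**Theorem 1.3.** *For every $\beta>0$ and all small $\delta>0$:*

- *(a) If $d=1$ and $\theta\in[\frac23,2)$, then*
$$c\Big[\frac{\delta}{\log^6(1/\delta)}\Big]^{\frac{2\theta}{2-\theta}}\le F(h_c-\delta)\le C\big[\delta^2\log(1/\delta)\big]^{\frac{2\theta}{2+\theta}}.$$
- *(b) If $d\ge2$ and $\theta\ge2$, then*
$$F(h_c-\delta)\ge c\Big[\frac{\delta}{\log^6(1/\delta)}\Big]^{\theta/2}.$$

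Since $F(h_c-\delta)\le\delta$, we get $F(h_c-\delta)=\delta^{1+o(1)}$ at the thresholds themselves.

Define $F^{\rm ann}(h)=\limsup_{L}L^{-d}\log\mathbb E Z_L$ and $h_c^{\rm ann}=\sup\{h:F^{\rm ann}(h)>0\}$.

**Corollary 1.4.** *Suppose that $d=1$ and $\theta<1$, or that $d\ge2$ and $\theta<4$. Then, for every $\beta>0$, the quadratic smoothing inequality fails and $h_c^{\rm que}<h_c^{\rm ann}$.*

### 1.5. Discussion

**1.** The thresholds come from a droplet computation. Because $h_c>0$, the tail of the potential is repulsive on average at criticality. Detaching a region of diameter $L$ and lifting it to height $H$ costs about $L^{d-2}H^2+L^dH^{-\theta}$. The minimum over $H$ is of order
$$L^{d-1+\zeta},\qquad \zeta:=\frac{2-\theta}{2+\theta}.$$
This exceeds the fluctuation $L^{d/2}$ of the charges when $\theta<\frac23$ for $d=1$, and when $\theta<2$ for $d=2$. The computation presupposes a pinned phase at $h_c$ from which droplets can be detached. The main difficulty is to prove that such a phase exists.

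**2.** The closest earlier result for $d=1$ is due to Lacoin [17]. He studied pinning of a renewal process whose excursions have deterministic weights $e^{-n^\zeta}$. Under a concentration assumption on the charges, he found a first-order transition for $\zeta>\frac12$. For $\zeta<\frac12$ and Gaussian charges he bounded the exponent between $2(1-\zeta)$ and $(1-\zeta)/\zeta$. These values agree with ours under the above choice of $\zeta$.

His theorems do not cover our model, in which the weight of an excursion depends on $h$ and on every charge along it. For $d\ge2$ there is no renewal structure at all. We borrow two ideas from [17]: concentration with a Lipschitz constant governed by the contact density, and integration of the resulting differential inequality. A different first-order mechanism, based on exponential excursion tails, was found by Alexander [3].

**3.** The general rounding theorems [2, 9] require that a boundary condition changes the energy of a box by at most a constant times its perimeter. This fails here because the heights are unbounded, and Theorem 1.2 shows that the conclusion can fail too.

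Thresholds of the same form occur in the random field Ising model with couplings $|x-y|^{-(d+1-\zeta)}$. There, long-range order was proved by Cassandro, Orlandi and Picco [8] and by Ding, Huang and Maia [10], at low temperature and weak disorder, using spin-flip symmetry. Our interaction has range one, the two phases are not related by a symmetry, and $\beta$ is arbitrary.

**4.** For the free field with $\varphi=1_{[-1,1]}$, the quenched and annealed critical points coincide. The transition is at least quadratic for $d\ge3$ [11] and of infinite order for $d=2$ [18]. By Theorem 1.3(b), *any* power-law tail makes the order finite.

### 1.6. Open problems and outline

1. Decide whether $\rho_c>0$ when $d=2$ and $\theta=2$.
2. Find the exact exponent above the thresholds. For $d=2$ we have no power-law improvement on $F(h_c-\delta)=o(\delta)$.
3. Find the full first-order range for $d\ge3$. We do not expect $\theta<2$ to be optimal there.
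4. Treat surfaces above a hard wall, and non-Gaussian gradient interactions.

**Outline.** Section 2 introduces a periodic version of the model. Section 3 proves the lower bounds on $F$, including the first-order statements. Section 4 proves the upper bounds and Corollary 1.4. Appendix A compares boundary conditions, and Appendix B contains estimates on the reference measure.

## 2. The periodic model

Let $N$ be even, $T=(\mathbb Z/N\mathbb Z)^d$, $V=N^d$ and $R=N^{1/4}$. Write $\|\cdot\|$ for the supremum norm and $\Omega_r=\{\|\eta\|\le r\}$. We define a reference measure $Q$ on configurations indexed by $T$.

- For $d=1$, the height $\eta_x$ is a non-negative integer with the parity of $x$. We put $Q(\eta)=\prod_{x\in T}p(\eta_x,\eta_{x+1})$, where $p$ is the transition kernel of $|S|$.
- For $d\ge2$, we put $Q(d\eta)=\mathcal N_N^{-1}\exp[-\frac12\sum_{x\sim y}(\eta_x-\eta_y)^2]\,d\eta$. The constant is chosen so that $Q$ is the product of Lebesgue measure for $\eta_0$ and a Gaussian probability measure $\gamma$ for $\psi=\eta-\eta_0$.

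In both cases $Q(\eta_0\in I)\le|I|+1$ for every interval $I$. The measure $Q$ is invariant under the *admissible translations*, namely all translations if $d\ge2$ and the even ones if $d=1$. A *profile* is a function $T\to\mathbb R$ which, if $d=1$, is constant on every pair $\{2j,2j+1\}$. Define
$$\mathcal Z(A)=\int_A e^{\sum_{x\in T}(\beta\omega_x-h)\varphi(\eta_x)}Q(d\eta),\qquad \mathcal Z=\mathcal Z(\Omega_R),\qquad \mu(A)=\frac{\mathcal Z(A\cap\Omega_R)}{\mathcal Z}.$$

**Lemma 2.1.** *For every $h$, $V^{-1}\log\mathcal Z\to F(h)$ in $L^1(\mathbb P)$ as $N\to\infty$.*

This is proved in Appendix A. The next lemma involves no disorder and is proved in Appendix B. Put
$$\kappa=1+\tfrac\theta2\quad(d=1),\qquad \kappa=2+\theta\quad(d\ge2).$$

**Lemma 2.2.** *Assume that $\theta<2$ if $d=1$. For every $K>0$ there are $C,t_0$ such that the following hold for every even integer $t\ge t_0$ and all large $N$.*

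- *(i) $Q(t\le\eta\le2t)\ge\exp(-t^{-\theta}V)$.*
- *(ii) There is a family $\mathcal G$ of profiles with $\log|\mathcal G|\le Ct^{-\kappa}(\log t)^2\,V$ such that*
$$Q\big(t\le\eta\le R,\ \|\eta-g\|>t\ \ \forall g\in\mathcal G\big)\le\exp(-Kt^{-\theta}V).$$

We use the *four functions theorem* [1], [15, Theorem 2.1]. Consider a $\sigma$-finite product measure on a finite product of subsets of $\mathbb R$. If non-negative functions satisfy $f_1(\eta)f_2(\eta')\le f_3(\eta\vee\eta')f_4(\eta\wedge\eta')$ for all $\eta,\eta'$, then $\int f_1\int f_2\le\int f_3\int f_4$.

Replacing $(\eta,\eta')$ by $(\eta\vee\eta',\eta\wedge\eta')$ leaves the total potential energy unchanged. For $d\ge2$ it does not increase the total gradient energy. For $d=1$, two paths of the same parity cannot cross without meeting, so the replacement only permutes their steps. Hence, for every $\omega$,
$$\mathcal Z(A)\,\mathcal Z(B)\le\mathcal Z(A')\,\mathcal Z(B') \tag{2.1}$$
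whenever $\eta\vee\eta'\in A'$ and $\eta\wedge\eta'\in B'$ for all $\eta\in A$ and $\eta'\in B$.

## 3. Proof of Theorems 1.2–1.3: lower bounds

In this section $h\in[h_c/2,h_c)$, $F=F(h)>0$ and $\rho=\rho(h)>0$. We assume that $\theta<2$ if $d=1$, so that $\kappa>\theta$ in all cases. An event holds *with high probability* if its $\mu$-measure tends to $1$ in $\mathbb P$-probability as $N\to\infty$, with $h$ and $t$ fixed.

### 3.1. General strategy

The key estimate limits the number of sites at large height, uniformly up to the critical point.

**Proposition 3.1.** *There are $C,t_0$, independent of $h$, such that for every even $t\ge t_0$, with high probability,*
$$\frac1V\sum_{x\in T}1_{\{|\eta_x|>12t\}}\big(F+|\eta_x|^{-\theta}\big)\le\varepsilon(t):=C(\log t)^2\big(\sqrt\rho\,t^{-\kappa/2}+t^{-\kappa}\big).$$

The proof has three steps. First we show that $\eta$ lies within $4t$ of one of a small number of deterministic profiles. Next we bound the mean free energy near a profile by an average over *constant* profiles, for which large heights are penalized. Finally we use concentration to show that little is gained by adapting the profile to the charges.

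### 3.2. Reduction to a small family of profiles

**Lemma 3.2.** *For every large even $t$ and all large $N$ there is a deterministic family $\mathcal F$ of profiles with*
$$\log|\mathcal F|\le\chi V,\qquad \chi:=Ct^{-\kappa}(\log t)^2,$$
*such that, with high probability, $\|\eta-f\|\le4t$ for some $f\in\mathcal F$.*

*Proof.* Take $\mathcal G$ from Lemma 2.2 with $K=2\beta+2h_c+2$, and let $A'$ be the event in Lemma 2.2(ii). Put
$$A=\{\eta\in\Omega_R:\ \|\eta\vee2t-g\vee2t\|>t\ \ \forall g\in\mathcal G\},\qquad B=\{t\le\eta\le2t\}.$$
Let $\eta\in A$, $\eta'\in B$ and $\xi=\eta\vee\eta'$. Then $t\le\xi\le R$ and $\xi\vee2t=\eta\vee2t$. Since $u\mapsto u\vee2t$ is $1$-Lipschitz, we get $\xi\in A'$. Also $\eta\wedge\eta'\in\Omega_R$.

On $A'$ and on $B$ we have $\varphi(\eta_x)\le t^{-\theta}$ for all $x$. Therefore (2.1) and Lemma 2.2 give
$$\mu(A)\le\frac{\mathcal Z(A')}{\mathcal Z(B)}\le\exp\Big(t^{-\theta}\Big[2\sum_x(\beta|\omega_x|+h)+V-KV\Big]\Big).$$
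Since $\mathbb E|\omega_0|\le1$, this tends to $0$ in probability.

Thus, with high probability, $\|\eta\vee2t-g\vee2t\|\le t$ for some $g\in\mathcal G$. Likewise $\|(-\eta)\vee2t-g'\vee2t\|\le t$ for some $g'\in\mathcal G\cup\{0\}$. This follows by symmetry if $d\ge2$, and holds with $g'=0$ if $d=1$.

If $g_x>3t$, then $|\eta_x-g_x|\le t$. Otherwise $\eta_x\le4t$. The same applies to $g'$ and $-\eta$. Define $f_x=g_x$ if $g_x>3t$, $f_x=-g'_x$ if $g_x\le3t<g'_x$, and $f_x=0$ otherwise. Then $\|\eta-f\|\le4t$. Let $\mathcal F$ be the set of profiles obtained in this way from all pairs $(g,g')$. ∎

### 3.3. Rearrangement

Put $w=4t$. For $f:T\to\mathbb R$, define
$$\Phi(f)=\mathbb E\log\mathcal Z(\|\eta-f\|\le w)\in[-\infty,\infty).$$
For a real number $u$, let $\Phi(u)$ be the value at the constant function $u$. The following argument is of the same type as the compression proof of Shearer's inequality [4].

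**Lemma 3.3.** *For every profile $f$, $\ \Phi(f)\le V^{-1}\sum_{x\in T}\Phi(f_x)$.*

*Proof.* By (2.1),
$$\Phi(f)+\Phi(f')\le\Phi(f\wedge f')+\Phi(f\vee f').$$
List the translates $f(\cdot+y)$, one for each admissible $y$. They all have the same value of $\Phi$, because the charges are i.i.d. Replacing two adjacent entries of the list by their pointwise minimum and maximum does not decrease the sum of the values of $\Phi$.

A fixed finite sequence of such replacements, for instance that of bubble sort, sorts every list of numbers of the given length. It therefore sorts our list of functions at every site simultaneously. The multiset $\{f(x+y)\}_y$ does not depend on $x$, and it has the same empirical distribution as $f$ on $T$. For $d=1$ this uses that $f$ is a profile. Hence the sorted list consists of constant functions whose values have that empirical distribution. Dividing by the length of the list gives the claim. ∎

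We now bound $\Phi(u)$. If $|u|\le2w$, then $\{\|\eta-u\|\le w\}\subset\Omega_R$ for large $N$, so Lemma 2.1 gives
$$\Phi(u)\le(F+o(1))V.$$

If $|u|>2w$, then every $v\in[u-w,u+w]$ satisfies $w\le|v|\le2|u|$. Since $h\ge h_c/2>0$, for large $t$ we have
$$\log M(\beta\varphi(v))-h\varphi(v)\le C\varphi(v)^2-\tfrac12h_c\,\varphi(v)\le-c_1|u|^{-\theta}$$
for some $c_1>0$. Jensen's inequality then gives $\Phi(u)\le\log(2w+1)-c_1|u|^{-\theta}V$.

By Lemma 3.3 we obtain, uniformly over profiles $f$,
$$\Phi(f)\le\big(F-D(f)+o(1)\big)V,\qquad D(f):=\frac1V\sum_x1_{\{|f_x|>2w\}}\big(F+c_1|f_x|^{-\theta}\big). \tag{3.1}$$

### 3.4. Proof of Proposition 3.1

**1.** Let $\mathcal C=\{\sum_x\varphi(\eta_x)\le2\rho V\}$. Indicating the dependence on $h$ by a subscript, we have $\mu(\mathcal C^c)\le e^{-2u\rho V}\mathcal Z_{h-u}/\mathcal Z_h$ for $u>0$. Choose $u$ with $F(h-u)-F(h)<2u\rho$. By Lemma 2.1, $\mathcal C$ holds with high probability.

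**2.** For $f\in\mathcal F$, put
$$X_f(\omega)=\log\mathcal Z(\{\|\eta-f\|\le w\}\cap\mathcal C),$$
discarding those $f$ for which this set is $Q$-null. The function $X_f$ is convex. Its derivative in $\omega_x$ is $\beta$ times the mean of $\varphi(\eta_x)$ under a probability measure carried by $\mathcal C$. Since $0\le\varphi\le1$, it follows that $|\nabla X_f|^2\le2\beta^2\rho V$.

We use the following inequality [5, Theorem 6.10]. If $X$ is a convex function of independent $[-b,b]$-valued variables, with Euclidean Lipschitz constant $\ell$, then
$$\mathbb P(X>\mathbb EX+r)\le\exp\big(-r^2/(8b^2\ell^2)\big).$$
Let $b=\log t$, and let $\hat\omega_x$ be the projection of $\omega_x$ on $[-b,b]$. Then
$$\mathbb P\big(X_f(\hat\omega)>\mathbb EX_f(\hat\omega)+6\beta b\sqrt{\rho\chi}\,V\big)\le e^{-2\chi V}.$$

All exponential moments are finite, so $\mathbb E|\omega_0-\hat\omega_0|\le\chi$ for large $t$. For every $f$ we have $|X_f(\omega)-X_f(\hat\omega)|\le\beta\sum_x|\omega_x-\hat\omega_x|$. The right-hand side has mean at most $\beta\chi V$, and it is at most $2\beta\chi V$ with probability tending to $1$. Since $\mathbb EX_f(\omega)\le\Phi(f)$, a union bound shows that, with $\mathbb P$-probability tending to $1$,
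$$X_f(\omega)\le\Phi(f)+\big(6\beta b\sqrt{\rho\chi}+3\beta\chi\big)V\qquad\forall f\in\mathcal F. \tag{3.2}$$

**3.** Put $\varepsilon'=6\beta b\sqrt{\rho\chi}+(3\beta+2)\chi$. By (3.1), (3.2) and Lemma 2.1, with $\mathbb P$-probability tending to $1$,
$$\sum_{f\in\mathcal F:\,D(f)>\varepsilon'}\mu\big(\{\|\eta-f\|\le w\}\cap\mathcal C\big)\le e^{-\chi V+o(V)}.$$
By Lemma 3.2 and Step 1, it follows that with high probability $\|\eta-f\|\le w$ for some $f$ with $D(f)\le\varepsilon'$. If $|\eta_x|>12t=3w$, then $2w<|f_x|\le2|\eta_x|$. The average in Proposition 3.1 is therefore at most $CD(f)\le C\varepsilon'$, which is the claimed bound. ∎

### 3.5. Conclusion

Let $t_k=2^k$. Fix $j\ge1$ with $t_j\ge t_0$, and let $m$ be the least integer $m\ge j$ with $t_m^\theta F\ge1$. For large $N$ there is a configuration in $\mathcal C$ that satisfies Proposition 3.1 for each of $t_j,\dots,t_m$. We count its sites according to their height.

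- The fraction with $|\eta_x|\le12t_j$ is at most $C\rho\,t_j^\theta$, by (1.1) and the definition of $\mathcal C$.
- For $j\le k<m$, the fraction with $12t_k<|\eta_x|\le12t_{k+1}$ is at most $Ct_k^\theta\varepsilon(t_k)$.
- The fraction with $|\eta_x|>12t_m$ is at most $\varepsilon(t_m)/F\le t_m^\theta\varepsilon(t_m)$.

These fractions add up to one, so
$$1\le C\rho\,t_j^\theta+C\sum_{k=j}^mk^2\big(\sqrt\rho\;2^{k(\theta-\kappa/2)}+2^{k(\theta-\kappa)}\big).$$
Since $\kappa>\theta$, we can choose $j$, independently of $h$, such that $C\sum_{k\ge j}k^22^{k(\theta-\kappa)}\le\frac12$. Using $\rho\le\sqrt\rho$, we obtain
$$\sqrt{\rho(h)}\ \sum_{k=1}^mk^2\,2^{k(\theta-\kappa/2)}\ge c. \tag{3.3}$$

**The case $\theta<\kappa/2$.** This means $\theta<\frac23$ if $d=1$, and $\theta<2$ if $d\ge2$. The series in (3.3) converges, so $\rho(h)\ge c$ on $[h_c/2,h_c)$. Hence $\rho_c>0$, which proves the first-order statements in Theorem 1.2.

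**The case $\theta\ge\kappa/2$.** For small $F$ we have $2^m\le2F^{-1/\theta}$, and (3.3) gives
$$\rho\ge c\,F^{2-\kappa/\theta}/\log^6(1/F).$$
Put $\nu=\theta/(\kappa-\theta)$. Since $\frac{d}{d\delta}F(h_c-\delta)=\rho(h_c-\delta)$ almost everywhere, integration yields
$$\int_0^{F(h_c-\delta)}y^{1/\nu-1}\log^6(1/y)\,dy\ge c\,\delta.$$
For small $F$ the left-hand side is at most $CF^{1/\nu}\log^6(1/F)$. Therefore $F(h_c-\delta)\ge c\,[\delta/\log^6(1/\delta)]^\nu$. As $\nu=2\theta/(2-\theta)$ for $d=1$ and $\nu=\theta/2$ for $d\ge2$, this proves the lower bounds in Theorem 1.3. ∎

**Remark 3.4.** For $\theta<\kappa/2$, the same summation shows that with high probability at most a fraction $Ct^{\theta-\kappa/2}(\log t)^2$ of the sites has $|\eta_x|>t$, for large $t$. The constant does not depend on $h\in[h_c/2,h_c)$. The typical height thus stays bounded as $h\uparrow h_c$.

## 4. Proof of Theorems 1.2–1.3: upper bounds

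We follow the strategy of Aizenman and Wehr [2], comparing the response to the charges in a box with the cost of detaching that box. Monotonicity in $|\eta|$ replaces their bound on boundary effects.

In Sections 4.1–4.4 we take $h\in[0,h_c]$, and either $d=1$, or $d=2$ and $\theta>2$. Put
$$b_L=\begin{cases}L^\zeta,&d=1,\ \theta<2,\\ L^{1/3},&d=1,\ \theta\ge2,\\ L,&d=2,\ \theta>2.\end{cases}$$
We regard $\Lambda_L$ as a subset of $T$, with $N>L$. Let $\mathbb P_\sigma$ be the law with density
$$D_\sigma=\prod_{x\in\Lambda_L}\frac{e^{\sigma\omega_x}}{M(\sigma)}$$
with respect to $\mathbb P$.

### 4.1. Three lemmas

The first lemma compares tilting and shifting the charges, in the spirit of [6, 12]. It holds for all $d$, $\theta$ and $h$.

**Lemma 4.1.** *Let $X$ be $\log\mathcal Z$ or $\log Z_L$, and let $m_x$ be the mean of $\varphi(\eta_x)$ under the corresponding Gibbs measure. There is a $c_0>0$ such that $\mathrm{Cov}_\sigma(\omega_x,X)\ge c_0\,\mathbb E_\sigma[m_x]$ for all $|\sigma|\le1$ and $x\in\Lambda_L$.*

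*Proof.* Freeze the other charges, and regard $X$ and $m=m_x$ as functions of $y=\omega_x$. Then $X'=\beta m$. Moreover $m'$ is $\beta$ times the Gibbs variance of $\varphi(\eta_x)$, so $0\le m'\le\beta m$. Hence $m(y')\ge m(y)e^{-\beta|y-y'|}$, and
$$(y-y')\big(X(y)-X(y')\big)\ge m(y)\,|y-y'|\,\big(1-e^{-\beta|y-y'|}\big).$$
If $y,y'$ are independent with the tilted law, then the mean of the left-hand side is twice the conditional covariance. The law of the charges is non-degenerate. Thus the mean of $|y-y'|(1-e^{-\beta|y-y'|})$ over $y'$ is bounded below, uniformly in $y\in\mathbb R$ and $|\sigma|\le1$. Averaging over $y$ and over the other charges gives the claim. ∎

**Lemma 4.2.** *Let $G(\eta)=\exp[-\sum_{x\in\Lambda_L}\lambda_x\bar\varphi(\eta_x)]$ with all $\lambda_x\ge0$. Then $\mu(G)\ge Z_L(G;\Omega_R)/Z_L$.*

*Proof.* We show that $\mu(G)\ge Z_L(G;\Omega_R)/Z_L(\Omega_R)$, which is stronger.

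For $d=1$, condition on $\eta$ outside $\Lambda_L$. Let $W^{u,v}$ be the Gibbs weight inside $\Lambda_L$, restricted to $\Omega_R$, with end heights $u,v\ge0$. Since $G$ is increasing, the four functions theorem applies to $(f_1,f_2,f_3,f_4)=(W^{u,v},\,W^{0,0}G,\,W^{u,v}G,\,W^{0,0})$. This gives the claim.

For $d=2$, write $\mu(d\eta)\propto\exp[\sum_{x\sim y}J_{xy}\eta_x\eta_y]\prod_x\nu_x(d\eta_x)$, with $J_{xy}=1$ and even compactly supported measures $\nu_x$. We use the Griffiths–Ginibre inequality [13], [20, Section VIII.3]. It states that, for any $J\ge0$, two products of single-site functions have non-negative covariance, provided that every factor is even or odd and is non-negative and non-decreasing on $[0,\infty)$. Applied to $G$ and $\eta_x\eta_y$, it shows that $\mu(G)$ is non-decreasing in each $J_{xy}$. Setting $J_{xy}=0$ on the edges that leave $\Lambda_L$ produces the zero boundary condition. ∎

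**Lemma 4.3.** *For every $\lambda>0$ there is a $C$ such that $\int\exp[-\lambda\sum_{x\in\Lambda_L}\bar\varphi(\eta_x)]\,d\mathrm P_L\ge e^{-Cb_L}$.*

*Proof.* Put $a=2/(2+\theta)$, so that $2-2a=a\theta=1-\zeta$. We use the entropy inequality $\log\int e^{X}dP\ge\int X\,dP'-H(P'\mid P)$.

*The case $d=2$, $\theta>2$.* Let $r_x$ be the distance from $x$ to $\Lambda_L^c$. Let $P'$ be the shift of $\mathrm P_L$ by $g_x=r_x^a$. Its relative entropy is
$$\tfrac12\sum_{x\sim y}(g_x-g_y)^2\le C\sum_{x\in\Lambda_L}r_x^{-a\theta}.$$
The variance of $\eta_x$ is at most $C\log(1+r_x)$. By the Gaussian tail bound, the $P'$-mean of $\bar\varphi(\eta_x)$ is at most $Cr_x^{-a\theta}$. At most $4L$ sites have a given value of $r_x$, and $a\theta>1$. Hence both contributions are $O(L)$.

*The case $d=1$.* If $\theta\ge2$, then we bound $\bar\varphi$ by the corresponding function for $\theta=1$. So assume $\theta<2$, that is, $a>\frac12$. Let $P'$ be the law of a walk with independent $\pm1$ steps, the $n$-th of which has mean $\frac12n^{a-1}$. Hoeffding's inequality gives $P'(S_n\le n^a/4)\le\exp(-n^{2a-1}/32)$. Thus the $P'$-means of $\bar\varphi(S_n)$ and $q(S_n)^2$ are $O(n^{-a\theta})$ and $O(n^{-2a})$, respectively.

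The relative entropy of the first $\ell=L/2$ steps is therefore at most $C\sum_{n\le\ell}(n^{2a-2}+n^{-2a})\le CL^\zeta$. It follows that
$$\sum_uz(u)\ge e^{-CL^\zeta},\qquad z(u):=\mathrm E\big[e^{-\lambda\sum_{n=1}^\ell\bar\varphi(S_n)};\,S_\ell=u\big].$$
Let $\pi$ be the reversible measure of $S$ with $\pi(0)=1$. It grows at most polynomially, because $q(u)=O(1/|u|)$. Reverse the second half of the path. By the Cauchy–Schwarz inequality, the integral in the lemma is at least
$$\sum_u\frac{z(u)^2}{\pi(u)}\ge\frac{(\sum_uz(u))^2}{\sum_{|u|\le\ell}\pi(u)}\ge e^{-CL^\zeta}.\qquad∎$$

### 4.2. The response to a tilt

From now on $m_x=\mu(\varphi(\eta_x))$ and $Y=\sum_{x\in\Lambda_L}m_x$.

**Proposition 4.4.** *There are $C$ and $N_0(L)$ such that, for all $h\in[0,h_c]$, $s\in(0,1]$ and $N\ge N_0(L)$,*
$$\int_0^s\mathbb E_{-\sigma}[Y]\,d\sigma\le C\big(b_L+L^dF(h)\big). \tag{4.1}$$

*Proof.* We have $\frac d{d\sigma}\mathbb E_\sigma\log\mathcal Z=\sum_{x\in\Lambda_L}\mathrm{Cov}_\sigma(\omega_x,\log\mathcal Z)$. By Lemma 4.1,
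$$c_0\int_0^s\mathbb E_{-\sigma}[Y]\,d\sigma\le\mathbb E\log\mathcal Z-\mathbb E_{-s}\log\mathcal Z. \tag{4.2}$$

Obtain $\omega'$ from $\omega$ by resampling the charges in $\Lambda_L$ according to $\mathbb P_{-s}$. Apply Lemma 4.2 in the environment $\omega$, with $\lambda_x=\beta|\omega'_x-\omega_x|$. With $\lambda'_x=\lambda_x+\beta|\omega_x|+h$, this gives
$$\frac{\mathcal Z(\omega')}{\mathcal Z(\omega)}\ge\mu(G)\ge\frac1{Z_L}\int_{\Omega_R}e^{-\sum_{x\in\Lambda_L}\lambda'_x\bar\varphi(\eta_x)}\,d\mathrm P_L.$$

The means of the $\lambda'_x$ are bounded by a constant $\lambda$. The logarithm of the last integral is convex and decreasing in $(\lambda'_x)$, so its mean is at least its value at $\lambda'\equiv\lambda$. By Lemma 4.3 and monotone convergence in $R$, this value is at least $-Cb_L-1$ for $N\ge N_0(L)$. Together with (1.2) and $L^{d-1}\le b_L$, this bounds the right-hand side of (4.2) by $L^dF(h)+Cb_L$. ∎

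By Lemma 2.1 and convexity, at every $h$ where $F$ is differentiable,
$$\lim_{N\to\infty}\frac1V\sum_{x\in T}\mathbb E[m_x]=\rho(h). \tag{4.3}$$

### 4.3. Continuity of the transition

Suppose that $d=1$ and $\theta\ge\frac23$, or that $d=2$ and $\theta>2$. Then $b_L\le L^{d/2}$.

Choose points of differentiability $h_k\uparrow h_c$. Choose $N_k\to\infty$ such that the average in (4.3) is within $1/k$ of $\rho(h_k)$. Identify the torus with $(-N_k/2,N_k/2]^d\cap\mathbb Z^d$. The corresponding variables $m_x^{(k)}$ are then $[0,1]$-valued functions of $\omega\in\mathbb R^{\mathbb Z^d}$.

Along a subsequence, $m_x^{(k)}$ converges weakly in $L^2(\mathbb P)$ to some $\bar m_x$, for every $x$. Testing against bounded functions of finitely many charges shows that $\bar m_{x+y}(\omega)=\bar m_x(\omega_{\cdot+y})$ almost surely, for every admissible $y$. The mean of $\bar m_x$, averaged over the two parities if $d=1$, equals $\rho_c$. Put $\bar Y=\sum_{x\in\Lambda_L}\bar m_x$. The mean ergodic theorem gives
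$$\|L^{-d}\bar Y-\rho_c\|_2\to0,\qquad L\to\infty.$$

Fix $K>0$, and let $L$ be so large that $s=KL^{-d/2}\le1$. For $\sigma\in[0,s]$,
$$\|D_{-\sigma}\|_2^2=\big(M(-2\sigma)/M(-\sigma)^2\big)^{|\Lambda_L|}\le e^{CK^2}.$$
Let $k\to\infty$ in (4.1), with $L$ fixed. Since $F(h_k)\to0$, we obtain
$$CL^{d/2}\ge\int_0^s\mathbb E[D_{-\sigma}\bar Y]\,d\sigma\ge KL^{d/2}\big(\rho_c-e^{CK^2}\|L^{-d}\bar Y-\rho_c\|_2\big),$$
with $C$ independent of $K$. Letting $L\to\infty$ gives $\rho_c\le C/K$. Hence $\rho_c=0$, and Theorem 1.2 is proved. ∎

### 4.4. The upper bound in Theorem 1.3(a)

Let $d=1$, let $L$ be large, and put $s=(L\log L)^{-1/2}$ and $k=\log L$. For $\sigma\in[0,s]$ we have $k\sigma\le1$, so
$$\mathbb E[D_{-\sigma}^{-k}]=\big(M(k\sigma)M(-\sigma)^k\big)^{L-1}\le e^{Ck^2\sigma^2L}\le L^{C}.$$
By Markov's inequality, there is a $c>0$ with $\mathbb P(D_{-\sigma}<c)\le L^{-2}$. Since $0\le Y\le L$, we get $\mathbb E_{-\sigma}[Y]\ge c(\mathbb E[Y]-L^{-1})$.

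Let $h=h_c-\delta$ be a point of differentiability, and write $F=F(h)$. By (4.3) and translation invariance, $\liminf_N\mathbb E[Y]\ge(L-2)\rho(h)$. Hence (4.1) yields
$$\rho(h)\le C\sqrt{\log L}\,\big(L^{\zeta-1/2}+L^{1/2}F\big).$$
Choose $L$ even and of order $F^{-1/(1-\zeta)}$. Convexity gives $F\le\delta\rho(h)$, and therefore
$$F^{1/(1-\zeta)}\le C\delta^2\log(1/F).$$
Either $F\le\delta^2$ or $\log(1/F)\le2\log(1/\delta)$. In both cases $F\le C[\delta^2\log(1/\delta)]^{1-\zeta}$. By continuity this holds for all small $\delta$. Since $1-\zeta=2\theta/(2+\theta)$, Theorem 1.3 is proved. ∎

### 4.5. Proof of Corollary 1.4

In the stated ranges, the lower bounds of Section 3 give $F(h_c-\delta)/\delta^2\to\infty$ as $\delta\downarrow0$. This is the first claim.

By Lemma 4.1, the map $\sigma\mapsto\mathbb E_\sigma\log Z_L$, evaluated at bias $h+c_0\sigma$, is non-decreasing on $[0,1]$. Also $H(\mathbb P_s\mid\mathbb P)\le Cs^2L^d$ for $s\in[0,1]$. The entropy inequality therefore gives
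$$F^{\rm ann}(h+c_0s)\ge F(h)-Cs^2.$$
Taking $h=h_c-\delta$ and $s=2\delta/c_0$, we find $F^{\rm ann}(h_c+\delta)>0$ for small $\delta$. ∎

## Appendix A. Boundary conditions

### A.1. Two comparisons for $d\ge2$

Let $\mathcal N_L^0$ be the normalizing constant of $\mathrm P_L$. The explicit eigenvalues of the Laplacian on the box and on the torus give the standard asymptotics
$$\log\mathcal N^0_L=f_0L^d+O(L^{d-1}),\qquad\log\mathcal N_N=f_0N^d+o(N^d),$$
with the same constant $f_0$.

Fix $L$ and $r\in[1,\infty]$, and put $k=\lfloor N/L\rfloor$. The box $\Lambda_N$ contains $k^d$ mutually non-adjacent translates of $\Lambda_L$. The remaining set $\Gamma$ satisfies $|\Gamma|\le C(N^d/L+LN^{d-1})$. Restrict the heights on $\Gamma$ to $[-1,1]$.

The gradient energy then differs from its value at $\eta|_\Gamma=0$ by $O(|\Gamma|)$ plus a term that is linear in the other heights. Since $\varphi$ is even, this linear term has mean zero under the product of the Gibbs measures in the small boxes, restricted to $\Omega_r$. By Jensen's inequality,
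$$\mathbb E\log\big[\mathcal N^0_NZ_N(\Omega_r)\big]\ge k^d\,\mathbb E\log\big[\mathcal N^0_LZ_L(\Omega_r)\big]-C|\Gamma|.$$
Consequently,
$$\liminf_{N\to\infty}N^{-d}\,\mathbb E\log Z_N(\Omega_r)\ge L^{-d}\,\mathbb E\log Z_L(\Omega_r)-C/L. \tag{A.1}$$

Next, the set $T\setminus\Lambda_N$ has at most $dN^{d-1}$ sites. For $\eta\in\Omega_R$, setting the heights there to zero changes the gradient energy by $O(R^2N^{d-1})=o(V)$. The potential energy of these sites, and the integration over their heights, also contribute $o(V)$ to the mean logarithm. Hence
$$\mathbb E\log\mathcal Z(\Omega_r)=\mathbb E\log Z_N(\Omega_r)+o(V),\qquad\text{uniformly in }r\in[1,R]. \tag{A.2}$$

Both comparisons also hold for $\beta=h=0$. Under $\mathrm P_L$ the heights have variance at most $C\log L$. By a union bound, $\mathrm P_L(\Omega_r)\ge\frac12$ for $L=\lfloor e^{2cr}\rfloor$, if $c$ is small and $r$ is large. So, for every large $r$ and all large $N$,
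$$Q(\Omega_r)\ge\exp(-e^{-cr}V). \tag{A.3}$$

### A.2. Proof of Lemma 2.1

The Efron–Stein inequality gives $\mathrm{Var}(\log\mathcal Z)\le\beta^2V$, so it suffices to treat the mean.

For $d\ge2$, (A.1) with $r=\infty$ shows that $F$ exists and satisfies (1.2). The upper bound in the lemma follows from (A.2) with $r=R$. For the lower bound, combine (A.1) and (A.2) for fixed $r$, and then let $r\to\infty$ followed by $L\to\infty$.

For $d=1$, concatenate $\lfloor N/L\rfloor$ bridges of length $L$ and one fixed bridge of the remaining length. This gives $\liminf_NN^{-1}\mathbb E\log\mathcal Z\ge L^{-1}(\mathbb E\log Z_L-C)$, and the right-hand side tends to $F$.

Conversely, let $R'\in[R,R+2)$ be even. A loop that starts at an even height $u\le R$ extends to a bridge from $0$ to $0$ by adding $R'$ prescribed steps at each end. This map is injective, and the step probabilities are bounded below. Therefore $\mathbb E\log\mathcal Z\le\mathbb E\log Z_{N+2R'}+CR$, which gives the upper bound. ∎

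### A.3. Proof of Proposition 1.1 for $d\ge2$

Existence of $F$ and (1.2) were obtained above. Since $Q$ is invariant under adding a constant to $\eta$, (A.3) gives, for large $t$ and $N$,
$$\mathbb E\log\mathcal Z\ge\mathbb E\log\mathcal Z(t\le\eta\le2t)\ge-\big(e^{-ct/2}+Ct^{-\theta}\big)V.$$
Hence $F\ge0$. By convexity, $\log M(\beta\varphi)\le\varphi\log M(\beta)$. Thus $\mathbb EZ_L\le1$ and $F(h)=0$ for $h\ge\log M(\beta)$.

It remains to show that $F(0)>0$. Under $\mathrm P_L$, given the heights at the odd sites, the heights at the even sites are independent Gaussians. They have variance $1/(2d)$ and mean $\bar\eta_x$, the average over the neighbours of $x$. Jensen's inequality in the odd heights gives, at $h=0$,
$$\mathbb E\log Z_L\ge\sum_{x\text{ even}}\int J(\bar\eta_x)\,d\mathrm P_L,\qquad J(v):=\mathbb E\log\int e^{\beta\omega_0\varphi(u)}\sqrt{d/\pi}\,e^{-d(u-v)^2}du.$$
The function $J$ is continuous. It is strictly positive by the strict form of Jensen's inequality, since $\varphi$ is not almost everywhere constant.

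The variable $\bar\eta_x$ is a centred Gaussian with variance at most $C\log L$, so $\mathrm P_L(|\bar\eta_x|\le1)\ge c/\sqrt{\log L}$. Hence $\mathbb E\log Z_L\ge cL^d/\sqrt{\log L}$ for large $L$. By (1.2), $F(0)>0$. ∎

## Appendix B. Proof of Lemma 2.2

### B.1. The free field

Part (i) follows from (A.3) with $r=t/2$, because $Q(t\le\eta\le2t)=Q(\Omega_{t/2})$.

For part (ii) we use the link between small balls and covering numbers due to Kuelbs and Li [16]. On the space $\{\psi:\psi_0=0\}$, put
$$U_r=\{\|\psi\|\le r\},\qquad\mathcal K_\lambda=\Big\{\sum_{x\sim y}(\psi_x-\psi_y)^2\le\lambda^2\Big\}.$$
Thus $\mathcal K_\lambda$ is a Cameron–Martin ball of $\gamma$. We have $Q(\Omega_r)\le2r\,\gamma(U_{2r})$. So (A.3) gives, with a smaller $c$,
$$\gamma(U_r)\ge\exp(-e^{-cr}V)$$
for every large $r$ and all large $N$.

We need two standard Gaussian inequalities:
$$\gamma(g+U_r)\ge e^{-\lambda^2/2}\gamma(U_r)\quad(g\in\mathcal K_\lambda),\qquad\gamma(\psi\notin U_r+\mathcal K_\lambda)\le\frac{e^{-\lambda^2/4}}{\gamma(U_r)}.$$
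The first follows from the Cameron–Martin formula and the symmetry of $U_r$. The second is Gaussian concentration in the form given in [19].

Take $\lambda^2=4(K+2)t^{-\theta}V$. For large $t$, the second inequality gives
$$\gamma(\psi\notin U_{t/4}+\mathcal K_\lambda)\le\exp\big(-(K+1)t^{-\theta}V\big). \tag{B.1}$$

Let $g_1,\dots,g_n$ be a maximal subset of $\mathcal K_\lambda$ with mutual supremum distances greater than $t/2$. Put $r=c^{-1}(2+\theta)\log t$. The sets $(4r/t)g_i+U_r$ are disjoint. By the first inequality, each has $\gamma$-measure at least $\exp(-8r^2\lambda^2/t^2)\,\gamma(U_r)$. Hence
$$\log n\le8r^2\lambda^2t^{-2}+e^{-cr}V\le Ct^{-2-\theta}(\log t)^2\,V.$$

Let $\mathcal G=\{k+g_i:\ k\in\mathbb Z,\ |k|\le R,\ 1\le i\le n\}$. Since $\log R=o(V)$, this family has the required size. If $|\eta_0|\le R$ and $\psi\in U_{t/4}+\mathcal K_\lambda$, then $\eta$ is within $1+t/4+t/2\le t$ of $\mathcal G$. So the $Q$-measure in (ii) is at most $2R$ times the right-hand side of (B.1). This proves (ii) for large $N$. ∎

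### B.2. The Bessel random walk

Let $Q^0$ be defined like $Q$, but with every step given weight $\frac12$. For $u\ge t$,
$$\sum_{v=u\pm1}2p(u,v)^2=1+q(u)^2,\qquad\sum_{v=u\pm1}\frac1{4p(u,v)}=\frac1{1-q(u)^2},$$
and both are at most $e^{C/t^2}$. For every $A\subset\{t\le\eta\le R\}$, the Cauchy–Schwarz inequality therefore gives
$$Q(A)^2\le(R+1)e^{CN/t^2}Q^0(A),\qquad Q^0(A)^2\le(R+1)e^{CN/t^2}Q(A). \tag{B.2}$$

The quantity $Q^0(t\le\eta\le2t)$ is half the trace of the $N$-th power of the simple random walk kernel on $\{t,\dots,2t\}$. It is thus at least $\frac12\cos^N(\pi/(t+2))$. By (B.2), $Q(t\le\eta\le2t)\ge e^{-CN/t^2}$ for large $N$. Since $\theta<2$, this proves (i).

For (ii), let $\tau_0=0$, and let $\tau_{i+1}$ be the first time after $\tau_i$ at which the path is at distance $t$ from $\eta_{\tau_i}$. Define $g_x=\eta_{\tau_i}$ for $\tau_i\le x<\tau_{i+1}$ and $0\le x<N$. Then $\|\eta-g\|\le t$. Since $t$ is even, all $\tau_i$ are even, so $g$ is a profile.

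Put $n=\lceil(4K+5)t^{-1-\theta/2}N\rceil$. Let $\mathcal G$ consist of the profiles that start in $[0,R]\cap\mathbb Z$ and have fewer than $n$ jumps on $\{0,\dots,N-1\}$, each of size $\pm t$. Then $|\mathcal G|\le(R+1)(2eN/n)^n$, which is within the required bound.

For simple random walk, optional stopping gives $\mathrm E[(\cosh v)^{-\tau_1}]=1/\cosh(vt)$. Take $v=t^{-\theta/2}$, so that $vt\ge2\log2$ for large $t$. Then
$$\mathrm P(\tau_n\le N)\le\frac{(\cosh v)^N}{(\cosh vt)^n}\le e^{Nv^2/2-nvt/2}\le e^{-(2K+2)t^{-\theta}N}.$$
The event in (ii) forces $\tau_n\le N$. Summing over the starting point and applying (B.2), we bound its $Q$-measure by
$$(R+1)\exp\big(CN/t^2-(K+1)t^{-\theta}N\big).$$
Since $\theta<2$, this is at most $\exp(-Kt^{-\theta}N)$ for large $t$ and $N$. ∎
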